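# Global well-posedness of the stochastic primitive equations with singular additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the viscous primitive equations on a periodic layer are globally well-posed for additive noises so rough that the velocity and the temperature are only distributions. In two dimensions the result covers space-time white noise $\xi$ of any intensity. In three dimensions it covers $(1-\Delta)^{-\gamma/2}\xi$ for $\gamma>9/20$, and the equation is singular as soon as $\gamma\le 1/2$. The proof is pathwise and needs no counterterm, hyperviscosity, smallness or invariant measure.

**Contents.** 1 Introduction. 2 The Ornstein–Uhlenbeck process and its self-advection. 3 Construction of solutions. A Besov spaces and linear parabolic equations.

## 1 Introduction

This paper is concerned with the stochastic primitive equations (SPE) on the layer $\mathbb T^2\times(0,\pi)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$:

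$$
\begin{cases}
\partial_t v+v\cdot\nabla_H v+w\,\partial_z v+\lambda v^\perp+\nabla_H p=\Delta v+\zeta_H,\\
\partial_t \mathcal T+v\cdot\nabla_H \mathcal T+w\,\partial_z \mathcal T=\Delta \mathcal T+\zeta_3,\\
\partial_z p=\mathcal T,\qquad \operatorname{div}_H v+\partial_z w=0.
\end{cases}\tag{1.1}
$$

Here $v\in\mathbb R^2$ and $w$ are the horizontal and vertical velocities, $\mathcal T$ is the temperature and $\lambda\in\mathbb R$ is the Coriolis parameter. Points are written $(x,z)$, and $\nabla_H=\nabla_x$. At $z=0,\pi$ we impose $\partial_zv=0$ and $w=\mathcal T=0$. Reflecting $v$ evenly and $w,\mathcal T$ oddly gives a problem on $\mathbb T^3$. The case $d=3$ is the general one, and $d=2$ means that nothing depends on $x_2$. The noise is

$$\zeta=(\zeta_H,\zeta_3)=\sigma(1-\Delta)^{-\gamma/2}\xi,\qquad \sigma>0,$$

where $\xi$ is an $\mathbb R^3$-valued space-time white noise on $\mathbb T^{d-1}\times(0,\pi)$, reflected like $(v,\mathcal T)$.

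The primitive equations are the basic model of large-scale ocean dynamics [LTW92]. Without noise they are globally well-posed even for $d=3$, by the theorem of Cao and Titi [CT07]. Stochastic versions were proved in [GT11] for $d=2$ and in [GH09], [DGTZ12], [BS20], [AHHS24], [Agr23] for $d=3$. In those works the noise is function-valued in space, which for $\zeta$ requires $\gamma>d/2$. Boundary noise was studied in [BHHS20], and global solutions for horizontally smooth boundary noise were recently obtained in [Zö26].

To see the role of $\gamma$, we eliminate $w$ and $p$. For $f=(f_H,f_3)\in\mathbb R^2\times\mathbb R$, let $P_0f$ be the vertical mean and let $\partial_z^{-1}f$ be the mean-zero primitive of $f-P_0f$. Put

$$w(f)=-\operatorname{div}_H\partial_z^{-1}f_H,\qquad b(f)=(f_H,w(f)),\qquad \Pi f=f-(\nabla_H\Delta_H^{-1}\operatorname{div}_HP_0f_H,\,0),$$

$$Q(f,g)=\operatorname{div}_H(f_H\otimes g)+\partial_z(w(f)g),\qquad \mathcal Lf=(\lambda f_H^\perp+\nabla_H\partial_z^{-1}f_3,\,0).$$

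We call $f$ *solenoidal* if $\Pi f=f$. In that case $\operatorname{div}b(f)=0$ and $Q(f,g)=b(f)\cdot\nabla g$. For $V=(v,\mathcal T)$, the system (1.1) reads

$$\partial_tV=\Delta V-\Pi[Q(V,V)+\mathcal LV]+\Pi\zeta .$$

The Ornstein–Uhlenbeck process $X(t)=\int_0^te^{(t-s)\Delta}\Pi\zeta(s)\,ds$ has regularity just below $\gamma+1-d/2$. For $\gamma\le d/2-1$ it is not square integrable, and $w(X)$ is rougher by another half derivative. Following Da Prato and Debussche [DD02], we construct $\mathbf Q=Q(X,X)$ probabilistically, write $V=X+u$, and solve the shifted equation

$$\partial_tu=\Delta u-\Pi\big[\mathbf Q+Q(X,u)+Q(u,X)+Q(u,u)+\mathcal L(X+u)\big].\tag{1.2}$$

To our knowledge, even local well-posedness of (1.1) was open in this regime. The closest work is that of Grotto and Pappalettera [GP20]. They take $d=2$ and a different noise, chosen so that a Gaussian measure is invariant. They also replace $-\Delta$ by $(-\Delta)^s$, with $s>2$ for existence of stationary solutions and $s>3$ for uniqueness. For the two-dimensional Navier–Stokes equations with space-time white noise, global solutions were obtained in [DD02] from the invariant measure, and by Hairer and Rosati [HR24] without it; see also [HZ24].

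### 1.1 Statement of the main theorem

Fix $\kappa\in(0,\frac1{20})$. Let $\mathcal C^s$ be the Besov–Hölder spaces on $\mathbb T^3$ and let $P_m$ be the Littlewood–Paley blocks in $z$ alone (see Subsection 1.4). With $J=P_0+\partial_z^{-1}$, define

$$\|f\|_{\mathcal X}=\sup_m\,\langle m\rangle^{-1/2}\|P_mf\|_{\mathcal C^{1/2-\kappa}},$$

$$\|f\|_{\mathcal Y}=\|f\|_{\mathcal C^{2/5}}+\|Jf\|_{\mathcal C^{21/20}},\qquad \|f\|_{\mathcal Z}=\|f\|_{\mathcal C^{-3/2-2\kappa}}+\|Jf\|_{\mathcal C^{-14/15}}.$$

The spaces $\mathcal X,\mathcal Y$ are the completions of the smooth solenoidal fields, and $\mathcal Z$ is the completion of all smooth fields. In particular, $\mathcal Y$ contains every solenoidal $C^2$ field.

The norm $\|\cdot\|_{\mathcal X_T}$ is defined like $\|\cdot\|_{\mathcal X}$, using the Hölder norm of exponent $\frac12-\kappa$ on $[0,T]\times\mathbb T^3$ for the parabolic distance. Let $\mathfrak X_T$ be the closure, for the norm

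$$\|(X,\mathbf Q)\|=\|X\|_{\mathcal X_T}+\sup_{t\le T}\|\mathbf Q(t)\|_{\mathcal Z},$$

of the set of pairs $(X,Q(X,X))$ with $X$ smooth and solenoidal. We call such pairs *smooth*.

**Theorem 1.1.** *For every $T>0$, $u_0\in\mathcal Y$ and $\mathbf X=(X,\mathbf Q)\in\mathfrak X_T$, equation (1.2) has exactly one mild solution $u\in C([0,T];\mathcal Y)$ with $u(0)=u_0$. The map $(u_0,\mathbf X)\mapsto u$ is bounded and Lipschitz on bounded sets.*

The main obstacle already appears in the energy estimate. If $U$ is a rough solution and $h$ is a perturbation of it, we must control $\int w(h)\,U\cdot\partial_zh$. Both factors containing $h$ cost a full derivative, so nothing is left to compensate for $U\notin L^\infty$. The argument of [HR24] tolerates a logarithmic factor in front of $\|h\|_{L^2}^2$. Here the corresponding factor would stand in front of $\|w(h)\|_{L^2}^2$, which can be as large as the dissipation.

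Our remedy is to let each vertical frequency block of $X$ be advected by $b(h)$, with an artificial damping that acts only outside that block. The resulting passive scalar is bounded independently of $h$ (Lemma A.2). Projecting it back onto the block produces a commutator involving only *vertical* increments of $b(h)$. The energy controls these increments, because $\partial_zw(h)=-\operatorname{div}_Hh_H$.

Several other ingredients are borrowed.

- The exponent $6$ in the second a priori estimate goes back to [CT07], and the treatment of the pressure by horizontal Riesz transforms follows [CLT16].
- A parabolic equation for $w$ was used in [FGH+20].
- Splitting a field into a small bounded part and a regular part is used in [KPRZ14], and a high-frequency corrector in [HR24].
- The commutator is estimated as in [CET94], and a rough drift is represented by an antisymmetric matrix as in [Osa87].
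- We upgrade an energy bound through the mild formulation and Young's inequality in time, as is done for another singular equation in [Mat20].

### 1.2 Results on the solutions of the SPE

Let $\chi\in C_c^\infty(\mathbb R^3)$ be radial with $\chi(0)=1$. Put $\zeta^j=\chi(D/j)\zeta$ and $X^j=\chi(D/j)X$ for integers $j\ge1$.

**Theorem 1.2.** *Assume that*

$$d=2,\ \ \gamma>-\tfrac1{20}\qquad\text{or}\qquad d=3,\ \ \gamma>\tfrac9{20},$$

*and let $\max\{0,\frac d2-1-\gamma\}<\kappa<\frac1{20}$. Let $\sigma,\lambda$ be arbitrary, and let $V_0\in\mathcal Y$ have the symmetries of the problem. Then, almost surely, the following hold for every $T>0$.*

1. *The pairs $(X^j,Q(X^j,X^j))$ converge in $\mathfrak X_T$ to a limit $(X,\mathbf Q)$ that does not depend on $\chi$.*
2. *There is exactly one $V\in X+C([0,T];\mathcal Y)$ such that $V(0)=V_0$ and $V-X$ solves (1.2). It is adapted and locally Lipschitz in $V_0$.*
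3. *The solutions $V^j$ of (1.1) with noise $\zeta^j$ and datum $V_0$ converge to $V$ in $C([0,T];\mathcal C^{-\kappa})$.*

In particular, the two-dimensional SPE with space-time white noise ($\gamma=0$) is globally well-posed. So is the three-dimensional SPE in the singular range $\frac9{20}<\gamma\le\frac12$.

We do not claim that $\frac1{20}$ is optimal. The drift $w(X)$ reaches the critical regularity $-1$ only at $\gamma=(d-3)/2$. The rest of the subcritical range, and three-dimensional space-time white noise, are not covered here.

### 1.3 Outline

Section 2 constructs $(X,\mathbf Q)$ and contains all the probabilistic estimates. Subsection 3.1 gives the local theory and shows that an $L^6$ bound prevents blow-up. Subsection 3.2 introduces the advected blocks. Subsections 3.3 and 3.4 prove the $L^2$ and $L^6$ estimates, and Subsection 3.5 concludes. The linear estimates are collected in Appendix A.

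### 1.4 Notations

1. We put $\langle m\rangle=1+|m|$. The isotropic Littlewood–Paley blocks are $\Delta_K$, $K\in\{1,2,4,\dots\}$, and $\|f\|_{\mathcal C^s}=\sup_KK^s\|\Delta_Kf\|_{L^\infty}$.
2. For $m\in\{1,2,4,\dots\}$, $P_m=\phi(D_z/m)$. Here $\phi$ is smooth, even and supported in $\{\frac12\le|\cdot|\le2\}$, and $P_0+\sum_{m\ge1}P_m=1$. Indices of these operators run over $\{0,1,2,4,\dots\}$.
3. $S_m=\psi(D_z/m)$, where $\psi\in C_c^\infty(-\frac12,\frac12)$ is even and $\psi(0)=1$. Thus $P_mS_m=0$.
4. $\delta_{z'}f(x,z)=f(x,z)-f(x,z-z')$ and $\mathcal If(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$.
5. $\|f\|_{L^r}$ is a norm at a fixed time. For a time interval $I$, $\|f\|_{r,s;I}$ is the norm in $L^r(I\times\mathbb T^2;L^s(\mathbb T_z))$. We drop $s$ when $s=r$, and we drop $I$ when $I=[0,t]$.

## 2 The Ornstein–Uhlenbeck process and its self-advection

**Proposition 2.1.** *Under the assumptions of Theorem 1.2, assertion 1 holds.*

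*Proof.* Fix $\max\{0,\frac d2-1-\gamma\}<\kappa_0<\kappa_1<\kappa$. For $\mathbf k=(k,n)\in\mathbb Z^{d-1}\times\mathbb Z$ put $c(\mathbf k)=\langle\mathbf k\rangle^{-d+2\kappa_0}$. For $s,t\le T$,

$$\mathbb E|\hat X(t,\mathbf k)|^2\lesssim\langle\mathbf k\rangle^{-2-2\gamma},\qquad \mathbb E|\hat X(t,\mathbf k)-\hat X(s,\mathbf k)|^2\lesssim\langle\mathbf k\rangle^{-2-2\gamma}\min\{1,\langle\mathbf k\rangle^2|t-s|\}.$$

Call a centered Gaussian field *admissible* if its coefficient at $\mathbf k$ is a linear functional of the noise modes $(\pm k,\pm n)$ and has variance $\lesssim c(\mathbf k)$. Let $F$ denote $X^j$ or $j^\epsilon(X^j-X^{j'})$, where $j'\ge j$. Since $-2-2\gamma<-d+2\kappa_0$, for small $\epsilon>0$ the fields $F(t)$ and $|t-s|^{-\epsilon}(F(t)-F(s))$ are admissible, uniformly in $j,j',s,t$.

*STEP 1.* For two space-time points at parabolic distance $\varrho$, the increment of $P_mF$ has variance at most a constant times

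$$\varrho^{1-2\kappa_1}\sum_{|n|\le2m}\sum_kc(\mathbf k)\langle\mathbf k\rangle^{1-2\kappa_1}\lesssim\varrho^{1-2\kappa_1}\langle m\rangle^{1-2(\kappa_1-\kappa_0)}.$$

The variance of $P_mF$ itself obeys this bound with $\varrho=1$. By Kolmogorov's theorem, the parabolic $(\frac12-\kappa)$-Hölder norm of $\langle m\rangle^{-1/2}P_mF$ is $O(\langle m\rangle^{\kappa_0-\kappa_1})$ in every $L^r(\Omega)$, $r<\infty$. Summing over dyadic $m$ gives $\|X^j-X^{j'}\|_{L^r(\Omega;\mathcal X_T)}\lesssim j^{-\epsilon}$.

*STEP 2.* Let $G,G'$ be admissible trigonometric polynomials. Let $S$ and $W$ be $G_H\otimes G'$ and $w(G)G'$ minus their expectations. Each centered product $\hat G(\mathbf k_1)\hat G'(\mathbf k_2)$ is correlated with boundedly many others, by Wick's formula. Hence

$$\operatorname{Var}\Big(\sum a(\mathbf k_1,\mathbf k_2)\hat G(\mathbf k_1)\hat G'(\mathbf k_2)\Big)\lesssim\sum|a(\mathbf k_1,\mathbf k_2)|^2c(\mathbf k_1)c(\mathbf k_2).$$

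We have $(c*c)(\mathbf k)\lesssim\langle\mathbf k\rangle^{-d+4\kappa_0}$, and the symbol of $J$ is $O(\langle n\rangle^{-1})$. Therefore, at every point,

$$\mathbb E|\Delta_KS|^2\lesssim K^{4\kappa_0},\qquad \mathbb E|\Delta_KJS|^2\lesssim K^{-1+4\kappa_0}.$$

For $W$, note that $\sum_{\langle\mathbf k_1\rangle\sim L}\langle\mathbf k_1\rangle^2\langle n_1\rangle^{-2}c(\mathbf k_1)\lesssim L^{1+2\kappa_0}$. The sum of $c(\mathbf k_2)$ over $|\mathbf k_1+\mathbf k_2|\lesssim K$ is $O(K^{2\kappa_0})$ if $L\lesssim K$, and $O(K^dL^{-d+2\kappa_0})$ if $L\gg K$. As $1+4\kappa_0<d$, summation over dyadic $L$ gives

$$\mathbb E|\Delta_KW|^2\lesssim K^{1+4\kappa_0}.$$

The centered part of $Q(G,G')$ is $\operatorname{div}_HS+\partial_zW$, and $J$ maps it to $\operatorname{div}_HJS+(1-P_0)W$. The $K$-th blocks of these two fields have standard deviations $O(K^{3/2+2\kappa_0})$ and $O(K^{1/2+2\kappa_0})$. By hypercontractivity and Bernstein's inequality, the centered part of $Q(G,G')$ is bounded in every $L^r(\Omega;\mathcal Z)$, $r<\infty$.

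*STEP 3.* By horizontal stationarity, $\mathbb E[X^j_H\otimes X^j]$ and $\mathbb E[w(X^j)X^j]$ do not depend on $x$. The second expectation vanishes, because the substitution $x\mapsto-x$ preserves the law of $X^j$ and reverses the sign of $w$. Thus $\mathbb E\,Q(X^j,X^j)=0$.

Bilinearity, STEP 2 and Kolmogorov's theorem now give

$$\|Q(X^j,X^j)-Q(X^{j'},X^{j'})\|_{L^r(\Omega;C([0,T];\mathcal Z))}\lesssim j^{-\epsilon}.$$

Taking $r$ large, the Borel–Cantelli lemma yields almost sure convergence. The same estimates compare two choices of $\chi$, so their limits agree. Finally, $X^j$ is a trigonometric polynomial whose coefficients are $\frac13$-Hölder in time. Mollification in time shows that $(X^j,Q(X^j,X^j))\in\mathfrak X_T$. ∎

## 3 Construction of solutions

Throughout this section $R\ge1$ and $\|\mathbf X\|\le R$. Constants may depend on $\kappa$ and $\lambda$.

### 3.1 Local well-posedness

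Let $\|U\|_{\mathcal X}\le1$. Then $\|\Delta_KP_mU\|_{L^\infty}\lesssim\langle m\rangle^{1/2}K^{\kappa-1/2}$, and $\Delta_KP_m=0$ unless $m\lesssim K$. Summing in $K$ or in $m$, we find

$$\begin{gathered}\|P_mU\|_{L^\infty}\lesssim\langle m\rangle^\kappa,\qquad\|P_mU\|_{\mathcal C^{1/15}}\lesssim\langle m\rangle^{\kappa+1/15},\\ \|U\|_{\mathcal C^{-\kappa}}+\|JU\|_{\mathcal C^{1/2-\kappa}}+\|b(U)\|_{\mathcal C^{-1/2-\kappa}}\lesssim1.\end{gathered}\tag{3.1}$$

Moreover $\mathcal Y\hookrightarrow\mathcal X$, since for $\|f\|_{\mathcal Y}\le1$,

$$\|\Delta_KP_mf\|_{L^\infty}\lesssim\min\{K^{-2/5},\langle m\rangle K^{-21/20}\}\le\langle m\rangle^{1/2}K^{-29/40}.$$

**Lemma 3.1.** *For $U\in\mathcal X$ and $f\in\mathcal Y$,*

$$\|Q(U,f)\|_{\mathcal Z}+\|Q(f,U)\|_{\mathcal Z}\lesssim\|U\|_{\mathcal X}\|f\|_{\mathcal Y},\qquad\|Q(f,f)\|_{\mathcal Z}\lesssim\|f\|_{L^6}\|f\|_{\mathcal Y},\qquad\|\mathcal LU\|_{\mathcal Z}\lesssim\|U\|_{\mathcal X}.$$

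*Proof.* We argue for smooth fields and extend the operators by density. The last bound follows from (3.1). Since $JQ(f,g)=\operatorname{div}_HJ(f_H\otimes g)+(1-P_0)(w(f)g)$, we have

$$\|Q(f,g)\|_{\mathcal Z}\lesssim\|f_H\otimes g\|_{\mathcal C^{-1/2-\kappa}}+\|w(f)g\|_{\mathcal C^{-1/2-\kappa}}+\|J(f_H\otimes g)\|_{\mathcal C^{1/15}}.$$

*STEP 1.* Let $\|U\|_{\mathcal X}=\|f\|_{\mathcal Y}=1$. As $f$ and $w(f)$ are bounded in $\mathcal C^{1/20}$ and $\kappa<\frac1{20}$, their products with $U$ are bounded in $\mathcal C^{-\kappa}$.

The two paraproducts of $w(U)$ and $f$ are bounded in $\mathcal C^{-1/2-\kappa}$ by (A.1). For the resonant product, put $g=Jf$, so that $f=P_0g+\partial_zg$ and

$$w(U)\circ f=w(U)\circ P_0g+\partial_z(w(U)\circ g)-(\partial_zw(U))\circ g.$$

Here $g\in\mathcal C^{21/20}$ and $\partial_zw(U)\in\mathcal C^{-1-\kappa}$. All three terms are therefore bounded in $\mathcal C^{-1/2-\kappa}$.

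To estimate $J(U\otimes f)$, split $f=f_<+f_\ge$ for each $m$, where $f_<=\sum_{n<m/8}P_nf$. The product $P_mU\otimes f_<$ has vertical frequencies comparable to $m$, so $J$ gains a factor $m^{-1}$ on it. Also $\|f_\ge\|_{\mathcal C^{1/15}}\lesssim\langle m\rangle^{-1/3}$. Hence

$$\|J(U\otimes f)\|_{\mathcal C^{1/15}}\lesssim\sum_m\langle m\rangle^{\kappa+1/15-1/3}\lesssim1.$$

*STEP 2.* The products $f_H\otimes f$ and $w(f)f$ are bounded in $L^6\hookrightarrow\mathcal C^{-1/2}$ by a multiple of $\|f\|_{L^6}\|f\|_{\mathcal Y}$. The Leibniz rule for finite differences gives $\|\Delta_K(f_H\otimes f)\|_{L^6}\lesssim K^{-2/5}\|f\|_{L^6}\|f\|_{\mathcal Y}$. The operator $J$ is a vertical convolution with a bounded kernel. Using Bernstein's inequality in $x$ only, we get

$$\|\Delta_KJ(f_H\otimes f)\|_{L^\infty}\lesssim K^{1/3}\|\Delta_K(f_H\otimes f)\|_{L^6}\lesssim K^{-1/15}\|f\|_{L^6}\|f\|_{\mathcal Y}.\qquad∎$$

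**Proposition 3.2.** *Let $t_0\in[0,T)$ and $R_0\ge0$.*

1. *There is $\tau(R,R_0)\in(0,1]$ such that every datum with $\|u(t_0)\|_{\mathcal Y}\le R_0$ gives a solution of (1.2) on $[t_0,t_0+\tau]\cap[0,T]$ with $\|u(t)\|_{\mathcal Y}\le R_0+1$.*
2. *Solutions are unique. Among solutions bounded in $\mathcal Y$ by a given constant, the dependence on $(u(t_0),\mathbf X)$ is Lipschitz.*
3. *On any interval of existence, $\sup_t\|u(t)\|_{\mathcal Y}$ is bounded in terms of $T$, $R$, $\|u(t_0)\|_{\mathcal Y}$ and $\sup_t\|u(t)\|_{L^6}$.*
4. *If $\mathbf X$ and $u(t_0)$ are smooth, so is $u$.*

*Proof.* The projection $\Pi$ commutes with $J$ and is bounded on each $\mathcal C^s$. Hence

$$\|e^{t\Delta}\Pi f\|_{\mathcal Y}\lesssim(1+t^{-\nu})\|f\|_{\mathcal Z},\qquad\nu=\max\{\tfrac{19}{20}+\kappa,\tfrac{119}{120}\}<1.$$

By Lemma 3.1, the bracket in (1.2) is a $\mathcal Z$-valued function of $(u,\mathbf X)$ that is Lipschitz on bounded sets. Its norm is at most a constant times $R+(R+\|u\|_{L^6})\|u\|_{\mathcal Y}$. The contraction principle gives 1, and Gronwall's inequality with an integrable singular kernel gives 2 and 3.

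For 4, note that $V=X+u$ solves $(\partial_t-\Delta)V=-\Pi[Q(V,V)+\mathcal LV]$ up to a smooth forcing term. Suppose that $(V,JV)$ is bounded in $\mathcal C^{2/5+s}\times\mathcal C^{21/20+s}$ for some $s\ge0$. Then the right side is bounded in $\mathcal C^{-19/20+s}$, and its image under $J$ is bounded in $\mathcal C^{-3/5+s}$. Heat smoothing replaces $s$ by $s+\frac14$, and we iterate. Regularity in time follows from the equation. ∎

### 3.2 A decomposition adapted to the drift

The following estimate is the core of the paper. Its proof occupies Subsections 3.2–3.4.

**Proposition 3.3.** *Let $\mathbf X$ be smooth. Let $u$ be a smooth solution on $[t_0,t_1]$ with $t_1-t_0\le\tau(R,0)$ and $\|u(t_0)\|_{\mathcal Y}\le R_0$. Then*

$$\sup_{t_0\le t\le t_1}\|u(t)\|_{L^6}\le C(R,R_0).$$

Note that the permitted length of the interval does not depend on $R_0$. We shift time so that $t_0=0$. In this subsection, implicit constants depend only on $R$.

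Let $u^0$ be the solution with $u^0(0)=0$. It is smooth and satisfies $\|u^0(t)\|_{\mathcal Y}\le1$ on $[0,t_1]$. Set

$$U=X+u^0,\qquad h=u-u^0,\qquad B=b(U),\qquad b=b(h),\qquad\omega=w(h).$$

Then $U(t)$ satisfies (3.1), and both $b$ and $B$ are divergence free. Subtracting the equations of $u$ and $u^0$ gives

$$(\partial_t-\Delta)h+(b+B)\cdot\nabla h+b\cdot\nabla U+(\nabla_Hq,0)+\Pi\mathcal Lh=0,\tag{3.2}$$

where

$$q=-\Delta_H^{-1}\operatorname{div}_H\operatorname{div}_HP_0H,\qquad H=h_H\otimes h_H+h_H\otimes U_H+U_H\otimes h_H.$$

Since $\kappa<\frac1{20}$, we can fix $\theta$ such that

$$\frac{4\kappa}{1-2\kappa}<\theta<\frac29,\qquad\text{and then}\qquad\eta:=\Big(1+\frac\theta2\Big)\Big(\frac12-\kappa\Big)-\frac12>0.\tag{3.3}$$

Observe that $\kappa\le\theta-\eta$ and $2\kappa<\theta$.

Extend $X$ continuously and constantly in time outside $[0,t_1]$. For $m\ge2$, let $X^m$ be the space-time mollification of $(P_{m/2}+P_m+P_{2m})X$ at the parabolic scale $\ell=m^{-1-\theta/2}$. (The cutoffs $X^j$ of Section 2 do not appear again before Subsection 3.5.) We have $m^{1/2}\ell^{1/2-\kappa}=m^{-\eta}$. The definition of $\mathcal X_T$ and (3.1) therefore give

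$$\|P_m(X-X^m)\|_\infty\lesssim m^{-\eta},\qquad\|X^m\|_\infty+m^{-2}\|(\partial_t-\Delta)X^m\|_\infty\lesssim m^{\theta-\eta}.\tag{3.4}$$

Take $\varepsilon=\varepsilon(\eta)$ from Lemma A.2 and put $L_m=-\Delta+\varepsilon m^2S_m$. Let $\Theta^m$ solve the linear equation

$$(\partial_t+b\cdot\nabla+L_m)\Theta^m=(\partial_t+L_m)X^m,\qquad\Theta^m(0)=X^m(0),$$

and define the corrector $\varphi_m=P_m(\Theta^m-X^m)$.

**Lemma 3.4.** *On every interval $[0,t]\subset[0,t_1]$ and for $r\in\{2,3,6\}$,*

$$\|\Theta^m\|_\infty+\|\varphi_m\|_\infty\lesssim m^\theta,\tag{3.5}$$

$$m\|\varphi_m\|_r+\|\nabla\varphi_m\|_r\lesssim m^\theta\|b\|_r,\qquad\sup_{s\le t}\|\varphi_m(s)\|_{L^6}\lesssim m^{\theta-2/3}\|b\|_6.\tag{3.6}$$

*Proof.* Lemma A.2, applied to each component, and (3.4) give (3.5). Since $P_mL_m=-\Delta P_m$, we have

$$\varphi_m=-\mathcal IP_m\operatorname{div}(b\otimes\Theta^m).\tag{3.7}$$

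Now (3.6) follows from (3.5), Lemma A.1 and the inequality $m\|\varphi_m\|_r\lesssim\|\partial_z\varphi_m\|_r$. ∎

Let $m_0\ge2$ be a dyadic number, to be chosen depending only on $R$. As $X$ is smooth, there is $m_1\ge m_0$ with $\sum_{m>m_1}\|P_mX\|_\infty\le m_0^{-\eta}$. No constant below depends on $m_1$. Write $\sum'$ for the finite sum over $m_0\le m\le m_1$, and set

$$\varphi=\sum\nolimits'\varphi_m,\qquad y=h-\varphi,\qquad U^\flat=U-\sum\nolimits'P_mX^m.$$

The field $y$ is smooth and solenoidal, $y(0)=u(0)$, and $U+\varphi=U^\flat+\sum'P_m\Theta^m$.

Next we put $B\cdot\nabla\varphi_m$ in divergence form. Split $B=B_{\le m}+B_{>m}$ with $B_{\le m}=\sum_{K\le m}\Delta_KB$, and define the antisymmetric matrix

$$A^m_{ij}=\Delta^{-1}(\partial_iB_{>m,j}-\partial_jB_{>m,i}).$$

Then $\sum_i\partial_iA^m_{ij}=B_{>m,j}$. Consequently

$$B\cdot\nabla\varphi_m=\operatorname{div}D_m,\qquad D_m=B_{\le m}\otimes\varphi_m+A^m\nabla\varphi_m.$$

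By (3.1), $\|B_{\le m}\|_\infty\lesssim m^{1/2+\kappa}$ and $\|A^m\|_\infty\lesssim m^{\kappa-1/2}$.

Finally, define the commutator $C_m=b\otimes P_m\Theta^m-P_m(b\otimes\Theta^m)$. Subtracting the equation of $\varphi$ given by (3.7) from (3.2), we arrive at

$$\begin{gathered}(\partial_t-\Delta)y+(b+B)\cdot\nabla y=-\operatorname{div}F-(\nabla_Hq,0)-\Pi\mathcal Lh,\\ F=b\otimes U^\flat+\sum\nolimits'(C_m+D_m).\end{gathered}\tag{3.8}$$

Let $\mathcal K_m=m\mathcal K(m\,\cdot)$ be the kernel of $P_m$ on $\mathbb R$, where $\mathcal K$ is a Schwartz function. Then $C_m(z)=\int\mathcal K_m(z')\,\delta_{z'}b(z)\otimes\Theta^m(z-z')\,dz'$. We obtain the pointwise bounds

$$|C_m|\lesssim m^\theta\int_{\mathbb R}|\mathcal K_m(z')|\,|\delta_{z'}b|\,dz',\qquad|D_m|\lesssim m^{\kappa-1/2}\big(m|\varphi_m|+|\nabla\varphi_m|\big).\tag{3.9}$$

### 3.3 A priori $L^2$ estimate

Put $\mathcal E(t)=(\|y\|_2^2+\|\nabla y\|_2^2)^{1/2}$, with norms taken over $[0,t]$.

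**Lemma 3.5.** *One can choose $m_0=m_0(R)$ such that, on $[0,t_1]$,*

$$\mathcal E(t_1)+\|h\|_{4,2}+\sup_n\,\langle n\rangle^{1-\theta}\big(\|P_nh\|_2+\|P_nb\|_2\big)\le C(R,R_0).\tag{3.10}$$

*Proof.* Until $m_0$ is fixed, implicit constants depend only on $R$.

*STEP 1.* The definition of $w$ gives $\|P_ny\|_2+\|P_nb(y)\|_2\lesssim\langle n\rangle^{-1}\mathcal E$. By (3.6),

$$\|\varphi_m\|_2+\|b(\varphi_m)\|_2\lesssim\|\varphi_m\|_2+m^{-1}\|\nabla\varphi_m\|_2\lesssim m^{\theta-1}\|b\|_2.$$

Thus $\|b\|_2\lesssim\mathcal E+m_0^{\theta-1}\|b\|_2$, and the last term can be absorbed when $m_0$ is large. Since $P_n\varphi_m=0$ unless $n\sim m$, we get

$$\|b\|_2\lesssim\mathcal E,\qquad\|P_nh\|_2+\|P_nb\|_2\lesssim\langle n\rangle^{\theta-1}\mathcal E,\qquad\|h\|_2\lesssim\|y\|_2+m_0^{\theta-1}\mathcal E.\tag{3.11}$$

It follows that

$$\|\delta_{z'}b\|_2\lesssim\sum_{n\ge1}\min\{1,n|z'|\}\,n^{\theta-1}\mathcal E\lesssim|z'|^{1-\theta}\mathcal E.$$

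Hence (3.9) and (3.6) give

$$\|C_m\|_2\lesssim m^{2\theta-1}\mathcal E,\qquad\|D_m\|_2\lesssim m^{\theta+\kappa-1/2}\mathcal E.$$

Both exponents are negative.

*STEP 2.* By (3.4) and the choice of $m_1$, the field $U^\flat$ differs from $u^0+\sum_{m<m_0}P_mX$ by $O(m_0^{-\eta})$ in the supremum norm. The latter field is bounded in $\mathcal C^{2/5}$ by $C(R,m_0)$. Mollifying it in space, we can write

$$U^\flat=U'+U'',\qquad\|U'\|_\infty\lesssim m_0^{-\eta},\qquad\|U''\|_\infty+\|\nabla U''\|_\infty\le C(R,m_0).$$

Integrating by parts only in the term with $U'$, we get

$$\Big|\int_0^t\!\!\int\operatorname{div}(b\otimes U^\flat)\cdot y\Big|\lesssim m_0^{-\eta}\mathcal E^2+C(R,m_0)\,\mathcal E\,\|y\|_2.$$

*STEP 3.* Test (3.8) against $y$. The transport term and the term with $q$ vanish, and $|\int_0^t\int\Pi\mathcal Lh\cdot y|\lesssim\|h\|_2\,\mathcal E$. Therefore

$$\tfrac12\|y(t)\|_{L^2}^2+\mathcal E^2\le\tfrac12\|u(0)\|_{L^2}^2+o(1)\,\mathcal E^2+C(R,m_0)\,\mathcal E\,\|y\|_2,$$

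where $o(1)\to0$ as $m_0\to\infty$, at a rate depending only on $R$. Fix $m_0$ so that this coefficient is at most $\frac12$. Young's and Gronwall's inequalities then bound $\sup_t\|y(t)\|_{L^2}+\mathcal E(t_1)$.

By (A.2), $\|y\|_{4,2}$ is bounded as well. Moreover

$$\|\varphi_m\|_4\le\|\varphi_m\|_2^{1/2}\|\varphi_m\|_\infty^{1/2}\lesssim m^{\theta-1/2}\mathcal E^{1/2},$$

which is summable. Together with (3.11), this proves (3.10). ∎

### 3.4 A priori $L^6$ estimate by bootstrap arguments

From now on $m_0$ is fixed, and constants depend on $R$ and $R_0$. With norms over $[0,t]$, define the finite nondecreasing functions

$$N(t)=1+\sup_{s\le t}\|y(s)\|_{L^6}+\|y\|_{12,6}+\|y\|_{10},$$

$$M(t)=1+\|h\|_{12,6}+\|h\|_{10},\qquad\Lambda(t)=1+\|b\|_6^{1/2}.$$

We use the following vertical product rule. For fixed $\beta>\kappa$,

$$\|P_l(f\otimes U)\|_r\lesssim\langle l\rangle^\kappa\sup_n\,\langle n\rangle^\beta\|P_nf\|_r.\tag{3.12}$$

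It holds because $P_l(P_nf\otimes P_mU)=0$ unless $m\lesssim\max\{l,n\}$, while $\|P_mU\|_\infty\lesssim\langle m\rangle^\kappa$.

The next lemma says that $\omega$ behaves like a quadratic expression in $h$, with no loss of derivative.

**Lemma 3.6.** *For $t\le t_1$ we have $\Lambda(t)+M(t)\lesssim N(t)$.*

*Proof. STEP 1.* We collect four consequences of (3.10) and Hölder's inequality. First,

$$\|P_nb\|_3\le\|P_nb\|_2^{1/2}\|P_nb\|_6^{1/2}\lesssim\langle n\rangle^{(\theta-1)/2}\Lambda,\qquad\text{hence}\qquad\|b\|_{3,\infty}\lesssim\Lambda.\tag{3.13}$$

The last bound uses Bernstein's inequality in $z$, which costs $\langle n\rangle^{1/3}$, and $\theta<\frac13$.

Second, Lemma 3.4 gives $\|\varphi_m\|_{12}\le\|\varphi_m\|_3^{1/4}\|\varphi_m\|_\infty^{3/4}\lesssim m^{\theta-1/4}\Lambda^{1/4}$. Since $\theta<\frac14$,

$$M\lesssim N+\Lambda^{1/4}.\tag{3.14}$$

Third, as $(1-\theta)/6>\frac18$,

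$$\|P_nh\|_6\le\|P_nh\|_2^{1/6}\|P_nh\|_{10}^{5/6}\lesssim\langle n\rangle^{-1/8}M^{5/6}.$$

With (3.12) this yields

$$\|h\|_6\lesssim M^{5/6},\qquad\|P_l(h\otimes U)\|_6\lesssim\langle l\rangle^\kappa M^{5/6}.\tag{3.15}$$

Fourth, we have

$$\|\Delta_Ky\|_3\le\|\Delta_Ky\|_2^{7/12}\|\Delta_Ky\|_{10}^{5/12}\lesssim K^{-7/12}N,$$

$$\|\Delta_K\varphi_m\|_3\lesssim m^\theta\min\{m^{-1},K^{-1}\}\Lambda\le K^{-7/12}m^{\theta-5/12}\Lambda.$$

Therefore

$$\|\Delta_Kh\|_3\lesssim K^{-7/12}(N+\Lambda).\tag{3.16}$$

*STEP 2.* Write (3.2) in divergence form and apply $w$. The pressure disappears, and

$$\begin{aligned}\omega={}&e^{t\Delta}\omega(0)+\mathcal I\operatorname{div}_H\operatorname{div}_H\partial_z^{-1}H-\mathcal I\,w(\mathcal Lh)\\&+\mathcal I\operatorname{div}_H(1-P_0)\big(\omega h_H+\omega U_H+w(U)h_H\big).\end{aligned}$$

We estimate each term in $\|\cdot\|_6$ by Lemma A.1.

*(a) The datum and $\mathcal L$.* The first term is $O(1)$, because $\|\omega(0)\|_{L^\infty}\lesssim R_0$. Also $\|\mathcal I\,w(\mathcal Lh)\|_6\lesssim\|h\|_6\lesssim M$.

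*(b) The term with $H$.* By (3.15), it is bounded by a constant times

$$\|\partial_z^{-1}H\|_6\lesssim\|h\otimes h\|_{6,1}+\sum_{l\ge1}l^{-1}\|P_l(h\otimes U)\|_6\lesssim M^2.$$

*(c) The term with $\omega h_H$.* By (3.13), it is bounded by a constant times

$$\|\omega h\|_{12/5,\,6}\le\|\omega\|_{3,\infty}\|h\|_{12,6}\lesssim\Lambda M.$$

*(d) The term with $\omega U_H$.* By (3.12) and (3.13), it is bounded by a constant times

$$\sum_{l\ge1}l^{-1/6}\|P_l(\omega U)\|_3\lesssim\sum_{l\ge1}l^{\kappa-1/6}\Lambda\lesssim\Lambda.$$

*(e) The term with $w(U)h_H$.* The operator $\nabla\mathcal I$ gains $K^{-1}$ on the $K$-th isotropic block. By (3.1) and (A.1), the two paraproducts contribute at most a constant times $\sum_KK^{\kappa-1/2}\|h\|_6\lesssim M$. By (3.16), the resonant product contributes at most a constant times

$$\|w(U)\circ h\|_3\lesssim\sum_KK^{1/2+\kappa-7/12}(N+\Lambda)\lesssim N+\Lambda.$$

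Adding these bounds and using (3.14), we find

$$\Lambda^2\lesssim1+\|h\|_6+\|\omega\|_6\lesssim M^2+\Lambda M+N\lesssim N^2+\Lambda N+\Lambda^{5/4}.$$

Young's inequality gives $\Lambda\lesssim N$, and then (3.14) gives $M\lesssim N$. ∎

**Lemma 3.7.** *We have $N(t_1)\lesssim1$.*

*Proof. STEP 1.* Let $q_1$ be the part of $q$ generated by $h_H\otimes h_H$. The Riesz transforms on $\mathbb T^2$ are bounded on $L^3$ and $L^6$. By (3.15) and Lemma 3.6, the $\|\cdot\|_6$ norms of $q-q_1$, $\partial_z^{-1}h_3$ and $\Pi(h_H^\perp,0)$ are $O(N^{5/6})$.

Apply Lemma A.3 to each component of (3.8). We treat the Coriolis term as the source $g$ and all other terms on the right as a divergence. After absorbing $N^{5/6}$, we obtain

$$N(t)\lesssim1+\|F\|_{3,6}+\|q_1\|_3.\tag{3.17}$$

*STEP 2.* Let $E$ run over the summands of $F$. We claim that $\|E\|_{2,6}\lesssim a_E$ and $\|E\|_6\lesssim c_E\Lambda^2$, with the following values.

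| $E$ | $b\otimes U^\flat$ | $C_m$ | $D_m$ |
|---|---|---|---|
| $a_E$ | $1$ | $m^{2\theta-2/3}$ | $m^{\theta+\kappa-1/6}$ |
| $c_E$ | $1$ | $m^\theta$ | $m^{\theta+\kappa-1/2}$ |

The bounds in $\|\cdot\|_6$ follow from (3.9), (3.6) and $\|U^\flat\|_\infty\lesssim1$. For the others, Bernstein's inequality in $z$ and (3.10) give $\|P_nb\|_{2,6}\lesssim\langle n\rangle^{\theta-2/3}$. Hence $\|b\|_{2,6}\lesssim1$ and $\|\delta_{z'}b\|_{2,6}\lesssim|z'|^{2/3-\theta}$. In the same way, (3.6) gives $m\|\varphi_m\|_{2,6}+\|\nabla\varphi_m\|_{2,6}\lesssim m^{\theta+1/3}$. Inserting these bounds in (3.9) proves the claim.

For $E=C_m$ and $E=D_m$ we have $a_Ec_E\le m^{3\theta-2/3}$. Since $\theta<\frac29$, it follows that $\sum_E(a_Ec_E)^{1/2}\lesssim1$. Therefore

$$\mu(I)=\|h\|_{4,2;I}^4+\sum_E(a_Ec_E)^{1/2}a_E^{-2}\|E\|_{2,6;I}^2$$

defines an atomless measure on $[0,t_1]$ of total mass $O(1)$.

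For an interval $I\subset[0,t]$, Hölder's inequality gives

$$\begin{aligned}\|F\|_{3,6;I}&\le\sum_E\|E\|_{2,6;I}^{1/2}\|E\|_6^{1/2}\\&\lesssim\Lambda(t)\sum_E(a_Ec_E)^{1/2}\big(a_E^{-2}\|E\|_{2,6;I}^2\big)^{1/4}\lesssim\mu(I)^{1/4}\Lambda(t),\end{aligned}$$

and

$$\|q_1\|_{3;I}\lesssim\|h\otimes h\|_{3,1;I}\le\|h\|_{4,2;I}\|h\|_{12,2}\lesssim\mu(I)^{1/4}M(t).$$

*STEP 3.* Split the norms in (3.17) at a time $s\le t$, and apply STEP 2 on $[0,s]$ and on $[s,t]$. By Lemma 3.6,

$$N(t)\le C_*N(s)+C_*\,\mu([s,t])^{1/4}N(t),\qquad C_*=C_*(R,R_0).$$

Divide $[0,t_1]$ into $O(1)$ intervals of $\mu$-measure at most $(2C_*)^{-4}$. Across each of them, $N$ grows by a factor of at most $2C_*$. As $N(0)\lesssim1$, the lemma follows. ∎

*Proof of Proposition 3.3.* We have $u=u^0+y+\varphi$. The field $u^0$ is bounded, and $y(t)$ is bounded in $L^6$ by Lemma 3.7. Finally, (3.6) and Lemma 3.6 give

$$\sup_t\|\varphi(t)\|_{L^6}\lesssim\sum\nolimits'm^{\theta-2/3}\Lambda(t_1)^2\lesssim1.\qquad∎$$

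### 3.5 Global existence and continuity in the data

*Proof of Theorem 1.1.* First let $u_0$ and $\mathbf X$ be smooth. Cover $[0,T]$ by finitely many intervals of length $\tau(R,0)$. On each of them, Proposition 3.3 and part 3 of Proposition 3.2 bound $\|u(t)\|_{\mathcal Y}$ in terms of its value at the left endpoint, as long as $u$ exists. By part 1 of Proposition 3.2, the solution therefore reaches time $T$, and

$$\sup_{t\le T}\|u(t)\|_{\mathcal Y}\le C(T,R,\|u_0\|_{\mathcal Y}).$$

By part 2 of that proposition, the solution map is Lipschitz on bounded sets of smooth data. It thus extends to $\mathcal Y\times\mathfrak X_T$, where it remains bounded and Lipschitz on bounded sets. Lemma 3.1 lets us pass to the limit in the mild form of (1.2). Uniqueness is again part 2 of Proposition 3.2. ∎

*Proof of Theorem 1.2.* Assertion 1 is Proposition 2.1. We apply Theorem 1.1 to $(V_0,(X,\mathbf Q))$ for each integer $T$ and put $V=X+u$. These solutions are consistent by uniqueness. The Picard iteration preserves the reflection symmetry and, for $d=2$, independence of $x_2$. The restriction of $u$ to $[0,t]$ is a continuous function of the restriction of $(X,\mathbf Q)$, so $V$ is adapted. This proves assertion 2.

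Finally, $V^j=X^j+u^j$, where $u^j$ solves (1.2) with the input $(X^j,Q(X^j,X^j))$. Assertion 3 follows from Proposition 2.1, the continuity in Theorem 1.1 and the embeddings $\mathcal Y\hookrightarrow\mathcal X\hookrightarrow\mathcal C^{-\kappa}$. ∎

## A Besov spaces and linear parabolic equations

### A.1 Products and embeddings

We use the following facts from [BCD11, Chapter 2]. Write $fg=f\prec g+f\succ g+f\circ g$ for Bony's decomposition with respect to $\Delta_K$. For $s<0$ and $1\le r\le\infty$,

$$\|\Delta_K(f\prec g+f\succ g)\|_{L^r}\lesssim K^{-s}\|f\|_{\mathcal C^s}\|g\|_{L^r}.\tag{A.1}$$

If $s+s'>0$, then $\|f\circ g\|_{\mathcal C^{s+s'}}\lesssim\|f\|_{\mathcal C^s}\|g\|_{\mathcal C^{s'}}$. For $s>0$, the space $\mathcal C^s$ is an algebra. For $\beta\ge0$ and $t\le1$, $\|e^{t\Delta}f\|_{\mathcal C^{s+\beta}}\lesssim t^{-\beta/2}\|f\|_{\mathcal C^s}$.

In the rest of the appendix, space-time norms are taken over $[0,t]$ with $t\le1$, and constants do not depend on $t$. We have

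$$\|f\|_{4,2}+\|f\|_{10/3}\lesssim\sup_{s\le t}\|f(s)\|_{L^2}+\|\nabla f\|_2.\tag{A.2}$$

The first bound is Ladyzhenskaya's inequality on $\mathbb T^2$, applied to $x\mapsto\|f(s,x,\cdot)\|_{L^2(\mathbb T)}$. The second is the Gagliardo–Nirenberg inequality on $\mathbb T^3$.

### A.2 The heat equation

**Lemma A.1.**

1. *For $1<r<\infty$, $\|\mathcal If\|_r+\|\nabla\mathcal If\|_r+\|\nabla^2\mathcal If\|_r\lesssim\|f\|_r$.*
2. *We have $\|\nabla\mathcal If\|_6\lesssim\|f\|_3$. For $m\ge1$,*
$$\|\nabla\mathcal IP_mf\|_6\lesssim m^{-1/6}\|P_mf\|_3,\qquad\sup_{s\le t}\|\nabla\mathcal IP_mf(s)\|_{L^6}\lesssim m^{-2/3}\|f\|_6.$$
3. *We have $\|\nabla_H\mathcal If\|_6\lesssim\|f\|_{12/5,\,6}$.*

*Proof.* Part 1 is maximal $L^r$ regularity for the heat equation.

For part 2, the norm of $\nabla e^{s\Delta}$ is $O(s^{-3/4})$ from $L^3$ to $L^6$, and $O(s^{-1/2})$ on $L^6$. On the range of $P_m$ both bounds gain a factor $e^{-cm^2s}$. Apply Young's inequality in time with the kernel in $L^{6/5}(0,1)$. The three kernels have norms $O(1)$, $O(m^{-1/6})$ and $O(m^{-2/3})$.

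For part 3, the vertical heat semigroup is a contraction on $L^6(\mathbb T)$. The gradient of the horizontal heat kernel is $O((\sqrt s+|x|)^{-3})$, so it lies in weak $L^{4/3}((0,1)\times\mathbb T^2)$. We conclude by Minkowski's inequality in $z$ and the weak Young inequality in $(s,x)$, since $1+\frac16=\frac34+\frac5{12}$. ∎

### A.3 Estimates that do not depend on the drift

In this subsection $a$ is an arbitrary smooth divergence-free vector field on $[0,t]\times\mathbb T^3$. No constant depends on $a$. The first step of the next proof is a variant of the nonlinear Bernstein inequality in [BCD11, Chapter 2].

**Lemma A.2.** *For every $\eta>0$ there is $\varepsilon>0$ such that, for all $m\ge1$, every smooth scalar solution of*

$$(\partial_t+a\cdot\nabla-\Delta+\varepsilon m^2S_m)\Theta=f$$

*satisfies*

$$\|\Theta\|_\infty\lesssim_\eta m^\eta\big(\|\Theta(0)\|_{L^\infty}+m^{-2}\|f\|_\infty\big).$$

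*Proof. STEP 1.* Fix an even integer $r\ge\max\{2,3/\eta\}$ and put $\Psi=|\Theta|^{r/2-1}\Theta$. Testing the equation against $\Theta^{r-1}$ gives

$$\frac1r\frac d{ds}\|\Theta\|_{L^r}^r+\frac{4(r-1)}{r^2}\|\nabla\Psi\|_{L^2}^2+\varepsilon m^2\|\Theta\|_{L^r}^r=\varepsilon m^2\int(\Theta-S_m\Theta)\Theta^{r-1}+\int f\,\Theta^{r-1}.$$

The kernel $\mathcal S_m=m\mathcal S(m\,\cdot)$ of $S_m$ on $\mathbb R$ is even and has integral $1$. Hence

$$\int(\Theta-S_m\Theta)\Theta^{r-1}=\frac12\int_{\mathbb R}\mathcal S_m(z')\int_{\mathbb T^3}\delta_{z'}\Theta\;\delta_{z'}(\Theta^{r-1})\,dz'.$$

For real $\alpha,\beta$, both $(\alpha-\beta)(\alpha^{r-1}-\beta^{r-1})$ and $(|\alpha|^{r/2-1}\alpha-|\beta|^{r/2-1}\beta)^2$ are comparable to $(|\alpha|+|\beta|)^{r-2}(\alpha-\beta)^2$. The last integral is therefore at most

$$C_r\int_{\mathbb R}|\mathcal S_m(z')|\,\|\delta_{z'}\Psi\|_{L^2}^2\,dz'\le C_r'\,m^{-2}\|\partial_z\Psi\|_{L^2}^2.$$

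Choose $\varepsilon$ with $\varepsilon C_r'\le4(r-1)/r^2$. Then $\frac d{ds}\|\Theta\|_{L^r}+\varepsilon m^2\|\Theta\|_{L^r}\le\|f\|_{L^r}$, and so

$$\sup_{s\le t}\|\Theta(s)\|_{L^r}\lesssim\Gamma:=\|\Theta(0)\|_{L^\infty}+m^{-2}\|f\|_\infty.$$

*STEP 2.* The propagator of $\partial_t+a\cdot\nabla-\Delta$ is a contraction on $L^\infty$. By Nash's energy argument [Nas58], in which a divergence-free drift drops out, its norm from $L^r$ to $L^\infty$ over a time $s\le1$ is $O(s^{-3/(2r)})$.

Apply Duhamel's formula on $[\max\{0,s-m^{-2}\},s]$ with the source $f-\varepsilon m^2S_m\Theta$. This gives

$$\|\Theta(s)\|_{L^\infty}\lesssim m^{3/r}\Gamma+m^2\Gamma\int_0^{m^{-2}}\varrho^{-3/(2r)}\,d\varrho\lesssim m^{3/r}\Gamma.\qquad∎$$

**Lemma A.3.** *Every smooth scalar solution of $(\partial_t+a\cdot\nabla-\Delta)y=\operatorname{div}G+g$ satisfies*

$$\sup_{s\le t}\|y(s)\|_{L^6}+\|y\|_{12,6}+\|y\|_{10}\lesssim\|y(0)\|_{L^6}+\|G\|_{3,6}+\|g\|_6.$$

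*Proof.* Call the left side $N_0$. Test the equation against $y^5$ and apply (A.2) to $y^3$. With Young's and Hölder's inequalities, we obtain

$$N_0^6\lesssim\|y(0)\|_{L^6}^6+\int_0^t\!\!\int\big(y^4|G|^2+|y|^5|g|\big)\lesssim\|y(0)\|_{L^6}^6+N_0^4\|G\|_{3,6}^2+N_0^5\|g\|_6.$$

One more application of Young's inequality completes the proof. ∎
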